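\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Classification of self-similar solutions\\ for the mixed dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dyadic Euler model that couples the Katz--Pavlovi\'c and Obukhov nonlinearities, for every shell ratio $\lambda>1$ and every real coupling $\beta$. Self-similar solutions with Kolmogorov's scaling exist if and only if $\beta\ne-\lambda^{1/3}$, and we find all those of constant sign. Uniqueness, known for $\beta=0$, fails for every $\beta>0$. We also determine exactly when finite energy forces Kolmogorov's scaling. The main tool is the convexity of an invariant curve in the plane.
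\end{abstract}

\section{Introduction}

This paper is concerned with the mixed dyadic model
\begin{equation}\label{eq:model}
\frac{da_j}{dt}=\big(\lambda^ja_{j-1}^2-\lambda^{j+1}a_ja_{j+1}\big)
+\beta\big(\lambda^ja_{j-1}a_j-\lambda^{j+1}a_{j+1}^2\big),\qquad j\ge0,
\end{equation}
where $a_{-1}\equiv0$, $\lambda>1$ and $\beta\in\mathbb R$. The first bracket is the nonlinearity studied in \cite{FP,KP}, and the second is Obukhov's. For their combination, see \cite{DG,KZ,JL}. The energy $\sum a_j^2$ is formally conserved. If $\beta=0$ and the lowest mode is forced, solutions converge to a fixed point proportional to $\lambda^{-j/3}$ \cite{CFP}, which is the dyadic form of Kolmogorov's spectrum.

Without forcing, the natural substitutes for this fixed point are the \textit{self-similar} solutions
\[
a_j(t)=\frac{a_j^*}{t-t_0},\qquad a_j^*=\lambda^{-j}\alpha_j .
\]
Put $\gamma=\beta/\lambda$ and $\Psi(x,y)=y(x+\gamma y)-x$. Then \eqref{eq:model} becomes
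\begin{equation}\label{eq:rec}
\Psi(\alpha_j,\alpha_{j+1})=\lambda^2\alpha_{j-1}(\alpha_{j-1}+\gamma\alpha_j),
\qquad j\ge0,\qquad \alpha_{-1}=0 .
\end{equation}
A \textit{profile} is a real solution of \eqref{eq:rec} with $\alpha_0\neq0$. Nothing is lost by the last requirement: if $\beta\ne0$, then $\alpha_0=0$ forces $\alpha\equiv0$, and if $\beta=0$, leading zeros can be removed by a shift. A profile has \textit{finite energy} if $\sum (a_j^*)^2<\infty$, and we call it a \textit{Kolmogorov profile} if
\[
a_j^*\approx \mathrm{const}\cdot\lambda^{-j/3}\quad\text{as}\quad j\to\infty
\]
with a nonzero constant. For $\beta\ge0$, each $\alpha_0>0$ generates exactly one positive profile. For $\beta<0$, each $\alpha_0<0$ generates exactly one negative profile, which describes a positive solution on $t<t_0$.

\begin{theorem*}[Barbato--Flandoli--Morandin \cite{BFM}; Jeong \cite{J}]
Let $\lambda=2$. For $\beta=0$, exactly one positive profile has finite energy, and it is a Kolmogorov profile \cite{BFM}. For all sufficiently small $\beta>0$, a positive Kolmogorov profile exists \cite{J}.
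\end{theorem*}

Jeong notes that his argument applies to any $\lambda>1$ and gives local uniqueness. Larger couplings were treated by Metta \cite[Theorem 2.4]{M}, whose parameters are related to ours by $\lambda=k_1$ and $\beta=\delta_2/(k_1\delta_1)$. That theorem gives a Kolmogorov profile for each $\alpha_0>0$ when $\lambda^{1/3}<\beta\le\lambda^3$. It also asserts existence and uniqueness of a positive finite-energy profile, with Kolmogorov's scaling, when $\lambda^{-1}\le\beta<\lambda^{1/3}$.

Our first result covers all values of the parameters.

\begin{theorem}\label{thm:main}
Let $\lambda>1$ and $\beta\in\mathbb R$. A Kolmogorov profile exists if and only if $\beta\ne-\lambda^{1/3}$. Those of constant sign are as follows.
\begin{enumerate}
\item[(i)] If $-\lambda^{1/3}<\beta\le0$, there is exactly one, and it is positive.
\item[(ii)] If $0<\beta\le\lambda^{1/3}$, they are the positive profiles with $\alpha_0\in\{s_0,s_1,s_2,\dots\}$, for a sequence satisfying
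\[
s_0>s_1>s_2>\dots\to0,\qquad s_{m+1}\approx\frac\beta\lambda\,s_m^2 .
\]
\item[(iii)] If $|\beta|>\lambda^{1/3}$, there is exactly one for each $\alpha_0$ having the sign of $\beta$, and there are no others. In this range every profile, whatever its signs, is a Kolmogorov profile.
\end{enumerate}
\end{theorem}

For $\beta=0$, finite energy and Kolmogorov's scaling are equivalent. The next theorem shows exactly how far this equivalence persists.

\begin{theorem}\label{thm:energy}
Let $\lambda>1$. All finite-energy profiles are Kolmogorov profiles if and only if
\[
-1\le\beta\le\lambda^{-1}\qquad\text{or}\qquad|\beta|>\lambda^{1/3}.
\]
In the remaining ranges the following hold, with positive constants $C_1,C_2$ depending on the profile.
\begin{enumerate}
\item[(i)] If $\lambda^{-1}<\beta\le\lambda^{1/3}$, every positive profile has finite energy. If $\alpha_0\notin\{s_m\}$, then $a_j^*\approx C_1(\lambda\beta)^{-j/4}$ along one parity of $j$, and $a_j^*\approx C_2(\beta/\lambda)^{j/2}$ along the other. For $\beta=\lambda^{1/3}$ both rates equal $\lambda^{-j/3}$, and $C_1\ne C_2$.
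\item[(ii)] If $-\lambda^{1/3}<\beta<-1$, every negative profile satisfies $a_j^*\approx-C_1|\beta|^{-j}$. If $\beta=-\lambda^{1/3}$, every profile is negative and satisfies $a_j^*\approx-C_1j^{1/3}\lambda^{-j/3}$.
\end{enumerate}
\end{theorem}

Positivity is not preserved by \eqref{eq:model} when $\beta>0$, so profiles that change sign are also of interest. We list them in an explicit range.

\begin{theorem}\label{thm:sign}
Let $\lambda>1$ and $0<\beta\le\frac25\lambda^{1/3}$. A Kolmogorov profile has at most one negative entry, and for each $m\ge0$ there is exactly one Kolmogorov profile with $\alpha_m<0$.
\end{theorem}

Since $2^{-4/3}<2/5$, the three theorems together list all finite-energy profiles, with no assumption on signs, when $\lambda\ge2$ and $0<\beta\le\lambda^{-1}$.

\begin{rem}
The points $s_m$ are isolated, in agreement with the local uniqueness in \cite{J}. The uniqueness assertion of \cite[Theorem 2.4]{M}, however, is incompatible with Theorem \ref{thm:main}(ii) and Theorem \ref{thm:energy}(i). For $\beta>\lambda^{-1}$, its failure already follows from the elementary inequality \eqref{eq:upper} below.
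\end{rem}

\begin{rem}
The thresholds $\lambda^{-1}$ and $-1$ are explained by two steady states of \eqref{eq:model}. The first is $a_{2k}=(\lambda\beta)^{-k/2}$, $a_{2k+1}=0$, which has finite energy for $\beta>\lambda^{-1}$. The second is $a_j=(-\beta)^{-j}$, which has finite energy for $|\beta|>1$.

We do not address whether self-similar solutions attract other solutions, as the numerical observations reported in \cite{J} suggest for small $\beta$. Nor do we list the sign-changing profiles for all $\beta$. The remark after Step \ref{st:sign} shows that Theorem \ref{thm:sign} needs some restriction on $\beta$.
\end{rem}

The main case is $-\lambda^{1/3}<\beta\le\lambda^{1/3}$, and its proof runs as follows.
\begin{enumerate}
\item We solve the recursion near $j=\infty$ by a power series whose nonconstant coefficients are all negative.
\item The series parametrizes an invariant curve in the $(\alpha_j,\alpha_{j+1})$-plane. The signs of the coefficients make this curve the graph of an increasing convex function.
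\item Every Kolmogorov profile eventually lies on the curve.
\item By convexity, the curve meets the boundary condition $\Psi=0$ exactly twice when $\beta>0$. Each backward iterate of its initial arc gives exactly one further profile.
\item Following the other root of the backward recursion gives Theorem \ref{thm:sign}.
\end{enumerate}
For $\beta=0$ and $\lambda=2$, the series and the sign of its coefficients are due to \cite{BFM}. The use of an invariant curve comes from \cite{J}, and backward iteration is also the method of \cite{M}. The variables $u_j$ below, the flux, and the threshold $\beta=\lambda^{1/3}$ appear in the study of steady states in \cite{DG}.

Subsection \ref{sub:mid} carries out these steps, Subsection \ref{sub:large} treats $|\beta|>\lambda^{1/3}$, and Subsection \ref{sub:energy} proves Theorem \ref{thm:energy}.

\begin{nota}
We write $c_j\approx d_j$ if $c_j/d_j\to1$. Throughout, $q=\lambda^{-2/3}\in(0,1)$ and $b=\lambda^{-1/3}\beta$. Thus $\gamma=qb$ and $\beta^2=\lambda^2\gamma^2=b^2/q$.
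\end{nota}

\section{Proof of the Main Results}

In the variables $u_j=q^{j-1}\alpha_j=\lambda^{(j+2)/3}a_j^*$, the recursion \eqref{eq:rec} reads
\begin{equation}\label{eq:u}
u_{j+1}(u_j+bu_{j+1})=u_{j-1}(u_{j-1}+bu_j)+q^ju_j .
\end{equation}
Multiplying by $u_j$ and summing gives the flux identity
\begin{equation}\label{eq:flux}
\Pi_j:=u_ju_{j+1}(u_j+bu_{j+1})=\sum_{i=0}^jq^iu_i^2>0 .
\end{equation}
In particular, no entry of a profile vanishes. Since $\alpha_j$ times the right side of \eqref{eq:rec} is a positive multiple of $\Pi_{j-1}$ for $j\ge1$, we also get
\begin{equation}\label{eq:sign}
\alpha_j\Psi(\alpha_j,\alpha_{j+1})\ge0,\quad\text{with equality exactly when }j=0 .
\end{equation}
Both \eqref{eq:flux} and \eqref{eq:sign} use the recursion only up to the index $j$.

Given $u_0,\dots,u_j$, the next entry is a root of $by^2+u_jy=u_j^{-1}\sum_{i\le j}q^iu_i^2$. There is exactly one positive root if $b\ge0$ and $u_j>0$, and exactly one negative root if $b<0$ and $u_j<0$. This gives the profiles of constant sign mentioned in the introduction.

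A profile has finite energy exactly when $\Pi_\infty:=\lim\Pi_j$ is finite. It is a Kolmogorov profile exactly when $u_j\to C\ne0$, and then
\begin{equation}\label{eq:C}
(1+b)C^3=\Pi_\infty>0 .
\end{equation}
Hence $C$ has the sign of $1+b$, and there is no Kolmogorov profile for $b=-1$. Finally, for $b=1$ the recursion factors as
\begin{equation}\label{eq:crit}
(u_{j+1}-u_{j-1})(u_{j-1}+u_j+u_{j+1})=q^ju_j .
\end{equation}

\subsection{The Case of $-\lambda^{1/3}<\beta\le\lambda^{1/3}$}\label{sub:mid}

Here $-1<b\le1$.

\begin{step}
The sequence $CU(q^j/C)$ solves \eqref{eq:u} for large $j$ if, near $z=0$,
\begin{equation}\label{eq:U}
U(qz)\big(U(z)+bU(qz)\big)-zU(z)=U(z/q)\big(U(z/q)+bU(z)\big).
\end{equation}
We look for $U(z)=1-\sum_{n\ge1}d_nz^n$. Set
\[
M_{i,k}=q^{-i-k}-\frac{q^i+q^k}2+b\Big(\frac{q^{-i}+q^{-k}}2-q^{i+k}\Big).
\]
Comparing coefficients, \eqref{eq:U} is equivalent to
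\begin{equation}\label{eq:d}
2M_{0,1}d_1=1,\qquad
2M_{0,n}d_n=\sum_{i=1}^{n-1}M_{i,n-i}\,d_id_{n-i}-d_{n-1}\quad(n\ge2).
\end{equation}
The array $M$ is symmetric and $M_{0,0}=0$. It is strictly increasing in each index, because with $n=i+k$ and $b>-1$,
\[
\frac{M_{i,k+1}-M_{i,k}}{1-q}=q^{-n-1}+\frac{q^k}2+b\Big(\frac{q^{-k-1}}2+q^n\Big)
>(q^{-n-1}-q^n)-\frac{q^{-k-1}-q^k}{2}>0 .
\]
So \eqref{eq:d} determines the $d_n$. A direct computation gives
\begin{equation}\label{eq:kappa}
\kappa:=(1-q)d_1=\frac{q}{2+q+b(1+2q)}>0,\qquad
M_{1,1}-2M_{0,1}=(1-q)^2(q^{-2}-b)>0 .
\end{equation}
Hence $M_{1,n-1}d_1\ge M_{1,1}d_1>1$ for $n\ge2$. The term $i=1$ in \eqref{eq:d} therefore outweighs $d_{n-1}$, and by induction
\[
d_n>0\qquad\text{for all }n\ge1 .
\]
Next, $q^nM_{i,n-i}$ is bounded and $q^nM_{0,n}\to1+b/2>0$. So $d_n\le K\sum_{i=1}^{n-1}d_id_{n-i}$ for some $K$, and comparison with the Catalan numbers gives $d_n\le d_1(4Kd_1)^{n-1}$. Thus $U$ has a radius of convergence $R>0$.

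Let $G(z)$ denote the left side of \eqref{eq:U}. It is analytic for $|z|<R$, and there
\begin{equation}\label{eq:G}
G(qz)=U(z)\big(U(z)+bU(qz)\big).
\end{equation}
Let $[0,z_0)\subset[0,R)$ be the largest interval on which both factors on the right are positive. Since $U(z)\le1-d_1z$, the number $z_0$ is finite. By monotone convergence, $U$ extends continuously to $z_0$.

We claim that $G(qz_0)=0$. Otherwise both factors are positive at $z_0$, so $z_0=R$. The formula
\[
2U(z)=-bU(qz)+\sqrt{b^2U(qz)^2+4G(qz)},\qquad 0\le z<z_0,
\]
then continues $U$ analytically across $R$. This contradicts Pringsheim's theorem \cite[\S7.21]{T}: a power series with nonnegative coefficients and finite radius of convergence $R>0$ is singular at $z=R$.
\end{step}

\begin{step}
The function $A(z)=qU(z)/z$ decreases strictly on $(0,z_0]$, from $+\infty$ to $x_*:=A(z_0)\ge0$. If $b\ge0$, then $G(qz_0)=0$ means $U(z_0)=0$, so $x_*=0$. Define $\phi$ and $\psi$ on $[x_*,\infty)$, and a number $s_0$, by
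\[
\phi(A(z))=A(qz),\qquad \psi(x)=\Psi(x,\phi(x)),\qquad s_0=\phi(x_*).
\]
Both functions are continuous, and they are smooth on $(x_*,\infty)$. Since $\psi(A(z))=qG(z)/z^2$, identity \eqref{eq:G} becomes
\begin{equation}\label{eq:inv}
\psi(\phi(x))=\lambda^2x\big(x+\gamma\phi(x)\big).
\end{equation}
In other words, the curve $\Gamma=\{(x,\phi(x)):x>x_*\}$ is invariant under the recursion. By Step 1, both $x$ and $x+\gamma\phi(x)$ are positive for $x>x_*$, and their product vanishes at $x_*$. Hence
\[
\psi(s_0)=0,\qquad\psi>0\ \text{ on }(s_0,\infty).
\]

\begin{claim}
The function $\phi$ is strictly convex, and
\begin{equation}\label{eq:phi}
0<\phi'(x)<1/q,\qquad \phi(x)\ge x/q+\kappa\qquad(x>x_*).
\end{equation}
\end{claim}

To see this, let $N(z)=U(z)-zU'(z)=1+\sum_{n\ge2}(n-1)d_nz^n$. Then $A'(z)=-qN(z)/z^2$, so
\[
\phi'(A(z))=\frac{N(qz)}{qN(z)}\in(0,1/q).
\]
The coefficients of $N$ are nonnegative, so $t\mapsto\ln N(e^t)$ is strictly convex by the Cauchy--Schwarz inequality. Therefore $N(qz)/N(z)$ decreases strictly in $z$, and $\phi'$ increases strictly in $x$. Lastly,
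\[
A(qz)-\frac{A(z)}q=\frac{U(qz)-U(z)}z\ge(1-q)d_1=\kappa .
\]
This proves the claim. Note that \eqref{eq:phi} also implies that $\phi(x)/x$ is decreasing.
\end{step}

\begin{step}
We show that a profile is a Kolmogorov profile if and only if $(\alpha_j,\alpha_{j+1})\in\Gamma$ for all large $j$. If the latter holds for $j\ge n$, then $\alpha_j=A(q^{j-n}z)$ for some $z$, and $u_j\to q^n/z$.

Conversely, let $u_j\to C\neq0$. By \eqref{eq:C}, $C>0$. For large $j$, set
\[
\tilde u_j=CU(q^j/C),\qquad \delta_j=u_j-\tilde u_j,\qquad D_j=\sup_{i\ge j}|\delta_i| .
\]
Both $u$ and $\tilde u$ solve \eqref{eq:u} and tend to $C$. So $D_j\to0$, and both sequences satisfy
\[
u_ju_{j+1}(u_j+bu_{j+1})=(1+b)C^3-\sum_{i>j}q^iu_i^2 .
\]
Subtracting and using the mean value theorem, we obtain
\[
|\mu_j\delta_j+\nu_j\delta_{j+1}|\le Kq^jD_{j+1},\qquad
\mu_j\to(2+b)C^2,\quad \nu_j\to(1+2b)C^2 .
\]
If $|b|<1$, then $|1+2b|<2+b$, so $|\nu_j|\le\mu_j$ for large $j$. If $b=1$, then \eqref{eq:crit} gives $u_j=C+O(q^j)$. The same is true of $\tilde u_j$, so $\nu_j/\mu_j=1+O(q^j)$. In both cases $D_j\le(1+K'q^j)D_{j+1}$ for large $j$. Since $\prod(1+K'q^j)$ converges and $D_j\to0$, we get $D_j=0$ for large $j$. That is, $\alpha_j=A(q^j/C)$, as required.
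\end{step}

\begin{step}\label{st:count}
By \eqref{eq:inv} and $\psi(s_0)=0$, the sequence $s_0,\phi(s_0),\phi(\phi(s_0)),\dots$ is a positive Kolmogorov profile. We now find the others.

Given a Kolmogorov profile, let $n\ge0$ be the least index such that $(\alpha_j,\alpha_{j+1})\in\Gamma$ for all $j\ge n$. By \eqref{eq:sign}, $\psi(\alpha_n)\ge0$, with equality exactly when $n=0$. In particular, $\alpha_n=s_0$ occurs only for the profile just found.

Suppose that $\alpha_n>s_0$, and write $\alpha_n=\phi(x)$ with $x>x_*$. Then $n\ge1$, and \eqref{eq:rec} and \eqref{eq:inv} give $\alpha_{n-1}(\alpha_{n-1}+\gamma\alpha_n)=x(x+\gamma\alpha_n)$. The root $\alpha_{n-1}=x$ is excluded by the minimality of $n$. Hence
\begin{equation}\label{eq:neg}
\alpha_{n-1}=-\big(x+\gamma\phi(x)\big)<0 .
\end{equation}
These profiles change sign, and we return to them in Step \ref{st:sign}. It remains to consider $x_*<\alpha_n<s_0$.

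If $b\le0$, the function
\[
\frac{\psi(x)}{x\phi(x)}=1+\gamma\frac{\phi(x)}x-\frac1{\phi(x)}
\]
is strictly increasing. So $\psi<0$ on $(x_*,s_0)$, and this case does not occur. Theorem \ref{thm:main}(i) follows.

Now let $b>0$, so that $x_*=0$. From $\psi(s_0)=0$ and \eqref{eq:phi} we get $1/\phi(s_0)=1+\gamma\phi(s_0)/s_0>1+b$. Also $\kappa\ge q/(3(1+b))$ by \eqref{eq:kappa}. Therefore
\begin{equation}\label{eq:s0}
s_0\le q\big(\phi(s_0)-\kappa\big)<\frac{q-q^2/3}{1+b}<\frac2{3(1+b)} .
\end{equation}
By Step 2, $\psi(x)=\gamma\phi(x)^2+x\phi(x)-x$ is strictly convex, and $\psi(0)=\gamma s_0^2>0$. Moreover $0<\phi(x)-s_0\le x/q$ for $x>0$, so \eqref{eq:inv} gives
\[
\psi'(s_0)=\lim_{x\downarrow0}\frac{\lambda^2x(x+\gamma\phi(x))}{\phi(x)-s_0}\ge\lambda^2q\gamma s_0>0 .
\]
Hence $\psi$ has exactly one more zero $s_1$, and $0<s_1<s_0$. The function $\psi$ is negative on $(s_1,s_0)$ and strictly decreasing on $[0,s_1]$. So we must have $\alpha_n\in(0,s_1]$. The entries preceding $\alpha_n$ are described by the following lemma, which is proved at the end of the paper.

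\begin{lemma}\label{lem:corner}
Let $\gamma>0$ and $0<\sigma<1/(1+\gamma)$. Let $g$ be continuous and strictly decreasing on $[0,\sigma]$, with $g(\sigma)=0$. For each $n\ge0$, there is exactly one real sequence $\alpha_0\ne0,\alpha_1,\dots,\alpha_n$ that satisfies \eqref{eq:rec} for $0\le j<n$ and
\begin{equation}\label{eq:end}
\alpha_n\in(0,\sigma],\qquad\lambda^2\alpha_{n-1}(\alpha_{n-1}+\gamma\alpha_n)=g(\alpha_n),
\end{equation}
where $\alpha_{-1}=0$. All its entries are positive. If $\sigma_n$ denotes its first entry $\alpha_0$, then $\sigma=\sigma_0>\sigma_1>\dots\to0$ and $\sigma_{n+1}\approx\gamma\sigma_n^2$.
\end{lemma}

We apply the lemma with $g=\psi$ and $\sigma=s_1$, which is allowed by \eqref{eq:s0} and $\gamma<b$. When $\alpha_{n+1}=\phi(\alpha_n)$, the equation in \eqref{eq:end} is exactly \eqref{eq:rec} at $j=n$. So the remaining profiles are precisely the sequences of the lemma, continued by $\alpha_{j+1}=\phi(\alpha_j)$ for $j\ge n$. They are all positive. Setting $s_{n+1}=\sigma_n$, we obtain Theorem \ref{thm:main}(ii).
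\end{step}

\begin{step}\label{st:sign}
We prove Theorem \ref{thm:sign}. Let $b>0$. By Step \ref{st:count}, a Kolmogorov profile that is not positive satisfies \eqref{eq:neg}. With $m=n-1$, it has
\[
\alpha_m=-p,\quad\alpha_{m+1}=y,\qquad\text{where}\quad y=\phi(x),\quad p=x+\gamma y,\quad x>0,
\]
and it follows $\Gamma$ afterwards. Conversely, any such tail satisfies \eqref{eq:rec} for $j>m$. Since $p$ increases with $x$, we use $p$ as the parameter and set
\[
\chi(p)=-\Psi(-p,y)=xy-p .
\]
The quantity $1+\chi/p=(1/y+\gamma/x)^{-1}$ increases strictly from $0$ to $\infty$, so $\chi$ has a single zero $p_0$. By \eqref{eq:sign}, $p\ge p_0$, with equality exactly when $m=0$. Thus $m=0$ gives exactly one profile.

Let $m\ge1$ and write $\alpha_{m-1}=w=\theta\gamma p$. Then \eqref{eq:rec} at $j=m$ becomes
\begin{equation}\label{eq:theta}
\chi(p)=\beta^2p^2\,\theta(1-\theta),
\end{equation}
and in particular $0<\theta<1$. From here on we assume $b\le2/5$.

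\begin{claim}
We have $\chi'(p)\ge2\beta^2p$ for $p\ge p_0$.
\end{claim}

Indeed, $xy\ge p$ gives $y\ge1+\gamma y/x>1+b$, so $Y:=y/(1+b)>1$. Convexity gives $x\phi'(x)\ge y-s_0$. With \eqref{eq:phi} and \eqref{eq:s0}, we find
\[
\chi'(p)=\frac{y+x\phi'(x)}{1+\gamma\phi'(x)}-1\ge 2Y-1-\frac2{3(1+b)^2}\ge\Big(1-\frac2{3(1+b)^2}\Big)Y .
\]
On the other hand $p<q(1+b)y$, so $2\beta^2p<2b^2(1+b)^2Y$. The function $2b^2(1+b)^2+\frac23(1+b)^{-2}$ is convex for $b\ge0$. Its values at $b=0$ and $b=2/5$ are $\frac23$ and $\frac{392}{625}+\frac{50}{147}$, both less than $1$. The claim follows.

By the claim, $\chi/p^2\ge\beta^2(1-p_0^2/p^2)$ on $[p_0,\infty)$, and $\chi/p^2$ has positive derivative wherever it is less than $\beta^2$. So it takes each value in $[0,\beta^2/4]$ exactly once there, and \eqref{eq:theta} defines a $C^1$ function $p(\theta)\ge p_0$ on $[0,1]$. Differentiating \eqref{eq:theta} and using the claim again, we get
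\[
\frac{|p'(\theta)|}{p(\theta)}\le\frac{|1-2\theta|}{2(1-\theta+\theta^2)}\le\frac12 .
\]
Consequently $w=\theta\gamma p$ is strictly increasing in $\theta$, and $(1-\theta)p^2$ is nonincreasing. Hence
\[
g(w):=\Psi(w,-p)=\gamma(1-\theta)p^2-w
\]
is a continuous, strictly decreasing function of $w$. It is positive at $\theta=0$ and negative at $\theta=1$. Since also $g(w)=\gamma p^2-w(1+p)$, its zero is $\sigma=\gamma p^2/(1+p)$ for the corresponding value of $p$.

To bound $\sigma$, note that $y\le x/q+s_0$ gives $x\ge(p-\gamma s_0)/(1+b)$. Combining this with $p<q(1+b)y$ and \eqref{eq:theta}, we obtain
\[
\frac{p/q-bs_0}{(1+b)^2}\le\frac{xy}p\le1+\frac{b^2}4\cdot\frac pq,
\qquad\text{so}\qquad
p<\frac pq\le\frac{(1+b)^2+bs_0}{1-b^2(1+b)^2/4}<\frac{1.96+0.27}{0.92}<\frac52 .
\]
As $\gamma<2/5$, it follows that $\sigma<5/7<1/(1+\gamma)$.

By \eqref{eq:sign} we must have $w\in(0,\sigma]$, and \eqref{eq:rec} at $j=m-1$ is the equation in \eqref{eq:end} with $m-1$ in place of $n$. Lemma \ref{lem:corner} now gives exactly one choice of $\alpha_0,\dots,\alpha_{m-1}$, and these entries are positive. The value $\alpha_{m-1}=w$ determines $\theta$, then $p$, and then the rest of the profile. This proves Theorem \ref{thm:sign}.
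\end{step}

\begin{rem}
For $b=1$ there is a Kolmogorov profile with two negative entries. In this case $xy/p^2\le1/(4\gamma)=\beta^2/4$, with equality in the limit $p\to\infty$, because $y/x\to1/q$. So \eqref{eq:theta} has a continuous solution $\theta(p)\in[0,1/2)$ on $[p_0,\infty)$, and $\theta(p)\to1/2$. Put $w=\theta\gamma p$. On the largest half-line of values of $p$ where $w$ and $\Psi(w,-p)$ are both positive, define $v>0$ by $\lambda^2v(v+\gamma w)=\Psi(w,-p)$. The quantity
\[
\Psi(-v-\gamma w,w)=v+\gamma w-vw
\]
is positive at the left endpoint, where exactly one of $v,w$ vanishes. It tends to $-\infty$, since $v$ and $w$ grow linearly in $p$. At a zero, the sequence $-v-\gamma w,\ w,\ -p,\ y,\ \phi(y),\dots$ is the required profile.
\end{rem}

\subsection{The Case of $|\beta|>\lambda^{1/3}$}\label{sub:large}

For any $b$, set $L_j=u_{j+1}(u_j+bu_{j+1})+\frac{1+b}2u_j^2$. It follows from \eqref{eq:u} that
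\begin{equation}\label{eq:L}
L_j-L_{j-1}=\frac{1-b}2(u_j-u_{j-1})^2+q^ju_j .
\end{equation}
A sum of squares of this kind also drives the convergence proof in \cite{CFP}.

\begin{lemma}\label{lem:bdd}
If $|b|\ne1$, every profile with bounded $u_j$ is a Kolmogorov profile.
\end{lemma}

\begin{proof}
The sequence $L_j$ is bounded, so summing \eqref{eq:L} gives $\sum(u_j-u_{j-1})^2<\infty$. Hence $\Pi_j-(1+b)u_j^3\to0$. By \eqref{eq:flux}, $\Pi_j$ has a finite positive limit, so $u_j$ has a nonzero limit.
\end{proof}

Let $b>1$. For any profile we have $L_j\ge u_{j+1}^2+u_ju_{j+1}+u_j^2\ge\frac34u_j^2$. So \eqref{eq:L} gives $L_j\le L_{j-1}+2q^j\sqrt{L_j}$, and therefore $\sqrt{L_j}\le\sqrt{L_{j-1}}+2q^j$. Thus $u_j$ is bounded and Lemma \ref{lem:bdd} applies. By \eqref{eq:C}, no profile is negative.

Let $b\le-1$. Then every profile is negative. Indeed, if $u_j>0$, then \eqref{eq:flux} forces $0<u_{j+1}<u_j/|b|\le u_j$. The sequence would then decrease to some $C\ge0$, giving $\Pi_j\to(1+b)C^3\le0$. This is impossible because $\Pi_j\ge\Pi_0>0$.

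If $b<-1$, we therefore have
\[
-L_j=\frac{\Pi_j}{|u_j|}+\frac{|b|-1}2u_j^2\ge\frac{|b|-1}2u_j^2,\qquad -L_j\le-L_{j-1}+q^j|u_j| .
\]
As before, $\sqrt{-L_j}\le\sqrt{-L_{j-1}}+Kq^j$. So $u_j$ is bounded and Lemma \ref{lem:bdd} applies. This completes the proof of Theorem \ref{thm:main}.

\subsection{The Case of Finite Energy without Kolmogorov's Scaling}\label{sub:energy}

We turn to Theorem \ref{thm:energy}. The range $|b|>1$ has just been settled.

Suppose that $|b|<1$, and consider a finite-energy profile that is not a Kolmogorov profile. Then $q^ju_j^2\to0$ and $\Pi_\infty<\infty$, while $u_j$ is unbounded by Lemma \ref{lem:bdd}.

If $b=0$, then \eqref{eq:flux} gives $u_{j+2}=\Pi_{j+1}u_j^4/\Pi_j^2\ge u_j^4/\Pi_\infty$. So $u_{j+2}\ge|u_j|/q$ whenever $|u_j|$ is large. Iterating this contradicts $q^ju_j^2\to0$.

Let $b\ne0$, and suppose that $X=|u_j|$ is large. The implied constants below depend only on $b$ and $\Pi_\infty$. The numbers $-bu_{j+1}$ and $u_j+bu_{j+1}$ have sum $u_j$, and by \eqref{eq:flux} their product is $O(X^{-1})$. So one of them is $O(X^{-2})$, and there are two possibilities.
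\begin{enumerate}
\item[(A)] $u_{j+1}=-u_j/b+O(X^{-2})$.
\item[(B)] $u_{j+1}=O(X^{-2})$. Then \eqref{eq:u} at $j+1$ gives $b\big(u_{j+2}+\frac{u_{j+1}}{2b}\big)^2=X^2+O(X^{-1})$. This forces $b>0$ and $|u_{j+2}|=X/\sqrt b+O(X^{-2})$.
\end{enumerate}
Starting from a sufficiently large entry, we obtain indices $j_0<j_1<\cdots$, with gaps $1$ in case (A) and $2$ in case (B), such that
\begin{equation}\label{eq:growth}
|u_{j_{k+1}}|=\rho_k(1+\varepsilon_k)|u_{j_k}|,\qquad\varepsilon_k=O(|u_{j_k}|^{-3}).
\end{equation}
Here $\rho_k=|b|^{-1}$ in case (A) and $\rho_k=b^{-1/2}$ in case (B). Thus $|u_{j_k}|$ grows geometrically, and $\prod(1+\varepsilon_k)$ converges to a positive number.

Apart from the factor $(1+\varepsilon_k)^2$, each step multiplies $q^ju_j^2$ by $q/b^2=\beta^{-2}$ in case (A), and by $q^2/b=(\lambda\beta)^{-1}$ in case (B). If $-1\le\beta\le\lambda^{-1}$, every factor that can occur is at least $1$, which contradicts $q^ju_j^2\to0$. So in this range all finite-energy profiles are Kolmogorov profiles. Parts (i) and (ii) will show that this fails for all other $\beta$ with $|b|\le1$.

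For (i), take a positive profile with $0<b\le1$. The left side of \eqref{eq:u} increases with $u_{j+1}>0$, and it exceeds the right side at $u_{j+1}=b^{-1/2}u_{j-1}+q^j$. Hence
\begin{equation}\label{eq:upper}
u_{j+1}\le b^{-1/2}u_{j-1}+q^j .
\end{equation}
It follows that $u_j=O(b^{-j/4})$, that is, $a_j^*=O((\lambda\beta)^{-j/4})$. So the energy is finite when $\beta>\lambda^{-1}$.

Assume in addition that $\alpha_0\notin\{s_m\}$. If $b<1$, the analysis above applies, and positivity excludes (A). Along $j=j_0+2k$, \eqref{eq:growth} and \eqref{eq:flux} then give $u_j\approx\mathrm{const}\cdot b^{-j/4}$ and $u_{j+1}\approx\Pi_\infty u_j^{-2}$. These are the stated asymptotics. If $b=1$, then $0<u_{j+1}-u_{j-1}<q^j$ by \eqref{eq:crit}. So the even and odd subsequences have positive limits, which differ by Theorem \ref{thm:main}(ii).

For (ii), take a negative profile with $-1\le b<0$, and recall that every profile is negative if $b=-1$. Put $v_j=-u_j$ and $\Delta_j=|b|v_{j+1}-v_j$. By \eqref{eq:flux}, $\Delta_j=\Pi_j/(v_jv_{j+1})>0$, so $v_j$ is increasing. Equation \eqref{eq:u} reads
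\[
v_{j+1}\Delta_j=v_{j-1}\Delta_{j-1}+q^jv_j .
\]
Hence $\Delta_j\le\Delta_{j-1}+q^j$ for $j\ge1$, and $\Delta_j$ is bounded.

If $|b|<1$, the sequence $|b|^jv_j$ has positive summable increments $|b|^j\Delta_j$. So it has a positive limit, which means $a_j^*\approx-C_1|\beta|^{-j}$. If $b=-1$, then $v_j=O(j)$, so $\Pi_\infty<\infty$. The identity $v_{j+1}^3-v_j^3=3\Pi_j+\Delta_j^3$ shows that $v_j\to\infty$. Therefore $\Delta_j\to0$, and $v_j^3\approx3\Pi_\infty j$. This proves Theorem \ref{thm:energy}.

\medskip
We close with the proof that was postponed in Step \ref{st:count}.

\begin{proof}[Proof of Lemma \ref{lem:corner}]
Starting from $(g_0,\sigma_0)=(g,\sigma)$, we construct pairs $(g_k,\sigma_k)$ that satisfy the hypotheses of the lemma. For $y\in[0,\sigma_k]$, the equation $\lambda^2x(x+\gamma y)=g_k(y)$ has a unique root $x\ge0$. This root is continuous and strictly decreasing in $y$, and it vanishes at $y=\sigma_k$. Let $y=f_k(x)$ be the inverse function, a decreasing bijection from some interval $[0,\tau_k]$ onto $[0,\sigma_k]$. Since $f_k<1$, the function
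\begin{equation}\label{eq:gk}
\Psi(x,f_k(x))=\gamma f_k(x)^2-x\big(1-f_k(x)\big)
\end{equation}
decreases strictly from $\gamma\sigma_k^2$ to $-\tau_k$. Let $\sigma_{k+1}\in(0,\tau_k)$ be its zero, and let $g_{k+1}$ be its restriction to $[0,\sigma_{k+1}]$. With $y_k=f_k(\sigma_{k+1})<\sigma_k<1/(1+\gamma)$, we have
\begin{equation}\label{eq:sigma}
\sigma_{k+1}=\frac{\gamma y_k^2}{1-y_k}<\frac{\gamma\sigma_k}{1-\sigma_k}\,\sigma_k<\sigma_k .
\end{equation}
So the construction continues. Moreover $\sigma_{k+1}/\sigma_k<\gamma\sigma/(1-\sigma)<1$, so $\sigma_k\to0$ and $\sigma_{k+1}=O(\sigma_k^2)$.

For $k\ge1$, formula \eqref{eq:gk} and $g_k(\sigma_k)=0$ give $g_k(y)\ge(1-\sigma)(\sigma_k-y)$ on $[0,\sigma_k]$. On the other hand,
\[
g_k(y_k)=\lambda^2\sigma_{k+1}(\sigma_{k+1}+\gamma y_k)=O(\sigma_k^3).
\]
Hence $y_k\approx\sigma_k$, and \eqref{eq:sigma} yields $\sigma_{k+1}\approx\gamma\sigma_k^2$.

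By construction, the positive sequence
\begin{equation}\label{eq:seq}
\alpha_0=\sigma_n,\qquad\alpha_j=f_{n-j}(\alpha_{j-1})\quad(1\le j\le n)
\end{equation}
satisfies \eqref{eq:rec} for $j<n$, as well as \eqref{eq:end}.

Conversely, take any sequence as in the lemma, with $n\ge1$. By \eqref{eq:flux}, $\alpha_{n-1}\neq0$. If $\alpha_{n-1}<0$, then $\Psi(\alpha_{n-1},\alpha_n)=\gamma\alpha_n^2+|\alpha_{n-1}|(1-\alpha_n)>0$, contrary to \eqref{eq:sign}. So $\alpha_{n-1}>0$, and \eqref{eq:end} says that $\alpha_n=f_0(\alpha_{n-1})$. Now \eqref{eq:sign} gives $\alpha_{n-1}\le\sigma_1$. By \eqref{eq:rec} at $j=n-1$, the shorter sequence $\alpha_0,\dots,\alpha_{n-1}$ satisfies \eqref{eq:end} for the pair $(g_1,\sigma_1)$. After $n$ such reductions (none if $n=0$) we reach $g_n(\alpha_0)=0$. Hence the sequence is \eqref{eq:seq}.
\end{proof}

\end{document}
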